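\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Ch}{\mathcal{C}}

\title{\textbf{Convexity and degenerations of spectral networks\\
for polynomial cubic differentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kidwai and Tahar which classifies the
degenerations of spectral networks of polynomial cubic differentials of degree
at most $3$, together with their walls and chambers. The distance to the convex
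hull of the zeros never decreases along the network, and this reduces the
problem to three lines in a Euclidean triangle. A folding argument then shows
that the shape of the convex hull is a global conformal coordinate on the
parameter space. In this coordinate the walls are four half-lines and an arc of
a circle.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\varphi=P(z)\,dz^3$, where $P$ is a polynomial of degree $d$ with simple
zeros. For each phase $\vartheta$, the construction of Gaiotto, Moore and
Neitzke \cite{GMN} attaches to $\varphi$ a \emph{spectral network}
$\W_\vartheta(\varphi)$. It is made of straight trajectories which leave the
zeros and give birth to new trajectories when they cross. At special phases the
network degenerates by running along some arc in both directions, and these
degenerations encode the BPS spectrum of the $(A_2,A_{d-1})$ Argyres--Douglas
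theory. They are hard to list because births can be iterated with no a priori
bound.

Kidwai and Tahar \cite{KT} listed the degenerations for $d\le3$. They confine
the births to a region, the \emph{spectral core}, which changes with the phase.
They develop its structure theory using the classification of directional flows
on translation surfaces, and enumerate its ten possible shapes for $d=3$. They
then locate the walls by means of symmetric differentials and deformation.

The proof given here uses no spectral core, no dynamics, and no deformation of
saddle connections. It rests on three observations.
\begin{enumerate}
\item The flat distance to the convex hull of the zeros never decreases along
the network. For $d\le3$, this puts every degeneration inside one geodesic
segment or one Euclidean triangle, which does not depend on the phase.
\item At most three trajectories enter the triangle from its vertices, and
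their children produce nothing new inside it.
\item Folding the $z$-plane shows that the flat distances between three zeros
are in the same order as the Euclidean distances. This determines which saddle
connections can disappear, and it locates the walls.
\end{enumerate}

\subsection{Earlier work}

\paragraph{Spectral networks.}
Examples with $d=2,3$ were computed by Neitzke \cite{Nei}; see also \cite{MPY}.
Wu \cite{Wu} studied polynomials with nearly collinear zeros. The only earlier
proof of the full classification that we know is in \cite{KT}. The sequel
\cite{KT2} develops a general notion of finite web and applies it to a
differential with three double poles.

Several ingredients below are due to Kidwai and Tahar: the description of the
convex hull as a segment or a triangle, the identification of the tripod with
the Fermat point, the equality case of Lemma~\ref{lem:compare}(b), and
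hypergeometric formulas for the periods \cite[\S\S6.2, 6.4--6.6]{KT}. Their
confinement theorem is also an induction on generations, with half-planes where
we use a convex function. We prove what we need and assume no result of
\cite{KT}.

\paragraph{Flat geometry and function theory.}
The convex hull of the zeros is the \emph{core} of \cite{HKK,Tah}. Saddle
connections of polynomial quadratic differentials are counted in \cite{Sha}.
The two parts of Lemma~\ref{lem:compare} adapt classical devices, namely
Fej\'er's convex hull argument \cite{Fej} and polarization (see \cite{Bet}).
The coordinate $\tau$ of \S\ref{sub:shape} is a Schwarz triangle map.

\subsection{Main result}

We use the normal forms of \cite{KT}:
\[
\varphi_0=dx^3,\qquad \varphi_1=x\,dx^3,\qquad
\varphi_2=\alpha(x^2-1)\,dx^3,\qquad
\varphi_3=\frac{\alpha\,x(x-1)}{(x-t)^9}\,dx^3 .
\]
Here $\alpha\in\mathbb C^*$, and $t$ lies in the fundamental domain
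\[
T=\{t\neq0,1 \;:\; \operatorname{Im}t\ge0,\ |t|\le1,\ |1-t|\le1\}.
\]
For $k=1,2,3,4$, the \emph{wall} $\Delta_k$ is the set of $t\in T$ for which
two saddle connections of $\varphi_3$ form an angle $k\pi/3$. The following is
the main theorem of Kidwai and Tahar \cite[Theorem~1.2]{KT}, with its diagram of
walls and chambers written out.

\begin{theorem}\label{thm:main}
Let $\vartheta$ vary in $[0,\frac\pi3)$.
\begin{enumerate}
\item For $d=0,1$, the network $\W_\vartheta(\varphi_d)$ never degenerates.
\item For $d=2$ and every $\alpha$, the only degeneration is one saddle
connection, which appears at exactly one phase. There is no tripod.
\item For $d=3$ and every $\alpha$, the following hold.
\begin{enumerate}
\item The walls $\Delta_4=(0,1)$, $\Delta_3$, $\Delta_2$, $\Delta_1$ are
disjoint arcs from $0$ to $1$, in this order from bottom to top. The point
$e^{i\pi/3}$ divides $\Delta_1$ into a left half $\Delta_1^-$ and a right half
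$\Delta_1^+$. The chambers are the regions $\Ch_D$, $\Ch_C$, $\Ch_B$ between
consecutive walls, again from bottom to top, and the part $\Ch_A$ of $T$ above
$\Delta_1$.
\item For every $t\in T$, saddle connections homotopic to $[-\infty,0]$ and to
$[1,\infty]$ appear.
\item A saddle connection between $0$ and $1$ appears if and only if
$t\in\Ch_A\cup\Delta_1\cup\Ch_B\cup\Delta_2\cup\Ch_C$.
\item A tripod appears if and only if $t\in\Ch_A\cup\Delta_1\cup\Ch_B$. It
joins the three zeros.
\item Each of these degenerations is unique and appears at exactly one phase,
and there are no others. Two of them share a phase if and only if $t$ is on a
wall, and both are then saddle connections.
\end{enumerate}
\end{enumerate}
\end{theorem}

This theorem is the geometric input from which \cite[\S7]{KT} computes the BPS
structure and checks the wall-crossing formula. We do not repeat that
computation, nor the general theory of spectral cores
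\cite[Theorem~1.1]{KT}, which our proof does not need.

\section{Flat geometry of polynomial cubic differentials}

\subsection{Flat structure and trajectories}

A point of $\mathbb C$ is \emph{regular} if it is not a zero of $P$. Near a
regular point, the branches of $\int P^{1/3}dz$ are the \emph{flat charts}. They
differ by translations and by powers of the rotation $\omega=e^{2\pi i/3}$. A
\emph{trajectory} is an oriented path which is straight in the flat charts and
meets zeros at most at its ends. A \emph{saddle connection} is a trajectory with
both ends at zeros, taken up to orientation.

Let $\rho$ be the distance defined by the metric $|P|^{1/3}|dz|$. Near a zero
this metric is a cone of angle $8\pi/3$, and flat angles at the zero are $4/3$
times the angles in the $z$-plane. The space $(\mathbb C,\rho)$ is complete and
simply connected, and its cone angles exceed $2\pi$. It is therefore
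$\mathrm{CAT}(0)$ by the Cartan--Hadamard theorem \cite[II.3.14, II.4.1]{BH}. We
use two standard consequences.
\begin{itemize}
\item[(F1)] Any two points are joined by a unique shortest path, or
\emph{geodesic}. A path is a geodesic if and only if it is straight at regular
points and leaves an angle of at least $\pi$ on both sides at each zero that it
passes through \cite[I.5, II.1.4]{BH}. In particular, trajectories are
geodesics.
\item[(F2)] If $K$ is compact and \emph{convex}, meaning that it contains the
geodesic between any two of its points, then $\rho(\cdot,K)$ is a convex
function along every geodesic \cite[II.2.5]{BH}.
\end{itemize}

\subsection{Core}

The \emph{core} $K$ is the smallest convex set containing the zeros.

\begin{lemma}\label{lem:core}
Let $1\le d\le3$. Either $K$ is a geodesic made of $d-1$ saddle connections, or
$d=3$ and a flat chart identifies $K$ with a Euclidean triangle whose vertices
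are the zeros. In both cases the edges of $K$ are the only saddle connections.
\end{lemma}

\begin{proof}
If a geodesic from a zero to a zero contains all the zeros, then it is convex
and equals $K$. Otherwise $d=3$, and the three geodesics between zeros are
saddle connections. Two of them meet only at their common end. Indeed, by (F1)
they would otherwise agree near that end, and so would be the same trajectory.

They therefore bound a closed disc with no zero in its interior. By
Gauss--Bonnet its three angles sum to $\pi$, so each is less than $\pi$. A path
which is shortest within the disc thus passes through no corner and is straight,
so it is a geodesic. Hence the disc is convex and equals $K$. A branch of
$\int P^{1/3}dz$ on $K$ sends geodesics to segments of the same length, so it
maps $K$ isometrically onto a triangle. The last assertion follows from the
uniqueness in (F1).
\end{proof}

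\section{Spectral networks and the core}

\subsection{Spectral networks}

Fix a phase $\vartheta$. A direction or a trajectory is \emph{real} if its
argument in the flat charts lies in $\vartheta+\frac\pi3\mathbb Z$. Every
trajectory is real for exactly one $\vartheta\in[0,\frac\pi3)$. We follow the
definition in \cite[\S3.1]{KT}.

\begin{definition}
Let $\W^{(0)}$ consist of the real trajectories starting at zeros, called
\emph{critical}. Suppose that two trajectories of $\W^{(k)}$ meet at a regular
point $p$, with unit tangent vectors $u,v$ at an angle $2\pi/3$. Their
\emph{child} is the trajectory which starts at $p$ with tangent vector $u+v$.
Adding all children to $\W^{(k)}$ gives $\W^{(k+1)}$. Each trajectory is
continued forever, or until it hits a zero. The \emph{spectral network} is
$\W_\vartheta(\varphi)=\bigcup_k\W^{(k)}$.
\end{definition}

We allow $p$ to be the starting point of a parent. The results are the same if
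this is forbidden.

A \emph{double trajectory} is an arc along which the network runs in both
directions. A \emph{tripod} consists of three trajectories of the network which
arrive at a regular point, its \emph{centre}, at mutual angles $2\pi/3$. A
\emph{degeneration} is a double trajectory or a tripod. We count a tripod and
its three legs as one degeneration.

\subsection{Distance to the core}

Let $K$ be as in Lemma~\ref{lem:core}, and put $f=\rho(\cdot,K)$. By (F2), $f$
is a convex function in a flat chart around each regular point $p$. The backward
derivative
\[
D_p(v)=\lim_{s\downarrow0}\frac{f(p)-f(p-sv)}{s}
\]
therefore exists for every tangent vector $v$. The inequality
$2f\bigl(p-\frac s2(u+v)\bigr)\le f(p-su)+f(p-sv)$ gives
\begin{equation}\label{eq:super}
D_p(u+v)\ge D_p(u)+D_p(v).
\end{equation}
Since a birth adds tangent vectors, this inequality controls all generations.

\begin{lemma}\label{lem:escape}
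Let $v$ be the tangent vector of a trajectory of the network at a regular point
$p$. Then $D_p(v)\ge0$, and $D_p(v)>0$ if $p\notin K$.
\end{lemma}

\begin{proof}
Let $\gamma(s)$, $s\ge0$, be a trajectory of $\W^{(k)}$ with unit speed. Then
$D_{\gamma(s)}(\gamma'(s))$ is the left derivative of the convex function
$f\circ\gamma$. (If $\gamma$ is a child, prolong it slightly backwards to make
sense of this at $s=0$.)

If $\gamma(0)\in K$, this derivative is at least $f(\gamma(s))/s$ for $s>0$,
which gives the claim for $s>0$. This settles $k=0$. If $\gamma$ is a child, the
claim at $s=0$ follows from \eqref{eq:super} by induction on $k$. Finally, if
$\gamma(0)\notin K$, the derivative is positive at $s=0$ and nondecreasing, so
it stays positive.
\end{proof}

\begin{corollary}\label{cor:escape}
At every phase:
\begin{enumerate}
\item[(i)] a trajectory of the network which is outside $K$ at some time stays
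outside $K$ afterwards;
\item[(ii)] a child born on an edge of $K$ leaves $K$ at once;
\item[(iii)] double trajectories lie in $K$, and centres of tripods lie in the
interior of $K$ in $\mathbb C$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the lemma, $f$ is nondecreasing along each trajectory, which is (i). At a
point $p\notin K$, tangent vectors $v_j$ of the network cannot sum to zero,
since \eqref{eq:super} would give $0=D_p(0)\ge\sum_jD_p(v_j)>0$. So $p$ is
neither on a double trajectory nor the centre of a tripod.

Near a regular point $p$ of an edge, $K$ is a line or a half-plane, and $f$ is
the Euclidean distance to it. In the first case, $D_p(v)\ge0$ forces $v$ to be
tangent to the line, so there is no birth at $p$. In the second case it forces
$v$ into the closed outward half-plane, and the sum of two such unit vectors at
an angle $2\pi/3$ points strictly outward. In neither case can $v$, $\omega v$
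and $\omega^2v$ all occur. This proves (ii) and (iii).
\end{proof}

\subsection{Degenerations}

We recall a fact of plane geometry \cite[\S1.8]{Cox}. A triangle has an interior
point from which each side is seen at an angle $2\pi/3$ if and only if all its
angles are less than $2\pi/3$. This \emph{Fermat point} is then unique.

\begin{proposition}\label{prop:list}
Let $1\le d\le3$. As $\vartheta$ varies in $[0,\frac\pi3)$, the degenerations of
$\W_\vartheta(\varphi)$ are exactly:
\begin{itemize}
\item each edge of $K$, at the one phase where it is real;
\item if $K$ is a triangle with all angles less than $2\pi/3$, the tripod
joining the zeros to the Fermat point. It appears at one phase, and no edge is
real at that phase.
\end{itemize}
\end{proposition}

\begin{proof}
An edge containing a double trajectory is real. Conversely, a real edge is
covered in both directions by the critical trajectories from its ends. By
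Corollary~\ref{cor:escape}(iii), it remains to examine the interior of $K$ when
$K$ is a triangle.

By Corollary~\ref{cor:escape}(i) and (ii), a trajectory of the network which
meets the interior is either born there, or is a critical trajectory entering
directly from a vertex. In the second case its intersection with $K$ is a chord,
which we call a \emph{cevian}. There are three real directions up to sign. In
each of them at most one line through a vertex meets the interior, and none does
if an edge has that direction. So there are at most three cevians, and no two
are parallel.

\emph{Case 1: no interior point lies on three cevians.} Consider, inside $K$, a
child of two cevians born in the interior. It meets its parents only at its
starting point, at an angle $\pi/3$. It is parallel to the third cevian, if
there is one, and so misses it. Two different such children have a common
parent, with direction $v$ say, and their other parents have directions
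$\omega v$ and $\omega^2v$. The two children thus leave the common parent at
different points and on opposite sides, so they do not meet in $K$. Hence
nothing more is born in the interior, and the interior contains no double
trajectory and no centre of a tripod.

\emph{Case 2: three cevians pass through an interior point $o$.} They come from
three different vertices. The angles at which the sides are seen from $o$ are
multiples of $\pi/3$, are less than $\pi$, and sum to $2\pi$. So each is
$2\pi/3$, the point $o$ is the Fermat point, and the cevians form a tripod. The
child of any two runs back along the third, so the three legs are double. These
six trajectories lie on three lines which meet only at $o$, and they already
leave $o$ in all six real directions. Further births therefore add nothing. No
edge is real, because all three directions carry a cevian.

Conversely, if the Fermat point exists, the three segments joining it to the
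vertices are real at one and the same phase. Case 2 occurs at exactly that
phase.
\end{proof}

\subsection{The cases $d=0,1,2$}

For $d=0$ the network is empty. For $d=1$ the core is a point, and for $d=2$ it
is one saddle connection. Proposition~\ref{prop:list} thus gives parts 1 and 2
of Theorem~\ref{thm:main}.

\section{Application: walls and chambers in degree $d=3$}

\subsection{Parametrization}

The substitution $z=t(x-1)/(x-t)$ sends $x=1,0,\infty$ to $z=0,1,t$
respectively, and gives
\[
\varphi_3=\frac{\alpha}{t^5(1-t)^5}\;z(z-1)(z-t)\,dz^3 .
\]
A constant factor only rescales lengths and shifts the phase. So from now on we
take $P(z)=z(z-1)(z-t)$, and name the zeros by their $z$-coordinates. The
condition $t\in T$ says that $\operatorname{Im}t\ge0$ and that $[0,1]$ is a
longest side of the triangle of roots. Any three distinct roots can be put in
this position by a complex affine map.

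\subsection{Geometry of the core}

Let $H$ be the ordinary convex hull of the zeros in the $z$-plane.

\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item[(a)] The geodesic between two zeros lies in $H$.
\item[(b)] For any labelling $a,b,c$ of the zeros, $\rho(a,b)-\rho(a,c)$ has the
same sign as $|a-b|-|a-c|$. In particular they vanish together.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g\colon\mathbb C\to\mathbb C$ is $1$-Lipschitz for the Euclidean
distance and satisfies $|P\circ g|\le|P|$. Then $g$ does not increase the flat
length of any path.

(a) Let $g$ be the Euclidean nearest-point projection onto $H$. It is
$1$-Lipschitz and fixes the zeros, so it does not increase the modulus of any
linear factor of $P$. The image of the geodesic is thus a shortest path with the
same ends. By (F1) it is the geodesic itself.

(b) By symmetry we may assume $|a-c|\le|a-b|$. Let $g$ fold the plane along the
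perpendicular bisector of $[b,c]$, onto the closed half-plane containing $c$.
This map is $1$-Lipschitz and preserves $|z-b|\,|z-c|$. It fixes $a$, so it does
not increase $|z-a|$. Since $g(b)=c$, folding the geodesic from $a$ to $b$ gives
$\rho(a,c)\le\rho(a,b)$. If $|a-c|<|a-b|$, then $|P\circ g|<|P|$ in a punctured
neighbourhood of $b$, and the inequality is strict. If $|a-c|=|a-b|$, exchanging
$b$ and $c$ gives equality.
\end{proof}

\begin{proposition}\label{prop:theta}
For $t\in T$, the geodesics $\sigma_0$ from $t$ to $0$ and $\sigma_1$ from $t$
to $1$ are saddle connections. In the coordinate $x$ they are homotopic to
$[1,\infty]$ and $[-\infty,0]$ respectively. Let $\theta\in(0,\frac{4\pi}3]$ be
the smaller of the two flat angles between them.
\begin{itemize}
\item If $\theta\ge\pi$, then $K=\sigma_0\cup\sigma_1$.
\item If $\theta<\pi$, then $K$ is a triangle whose largest angle is $\theta$.
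\end{itemize}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:compare}(b) gives
\begin{equation}\label{eq:longest}
\rho(0,1)\ge\max\{\rho(t,0),\rho(t,1)\}.
\end{equation}
So $\sigma_0$ cannot pass through $1$, and $\sigma_1$ cannot pass through $0$.
Both are therefore saddle connections, and they lie in $H$ by
Lemma~\ref{lem:compare}(a).

If $t$ is real, they are the segments $[0,t]$ and $[t,1]$, which are the images
of the two $x$-intervals. Otherwise these images are arcs of the circle through
$0,1,t$. The closed disc bounded by this circle contains $H$, and it remains
convex in the ordinary sense when the three zeros are removed. The linear
homotopy from each $\sigma_j$ to the corresponding arc thus avoids the zeros,
except at its fixed ends.

By (F1), $\sigma_0\cup\sigma_1$ is a geodesic if and only if $\theta\ge\pi$. If
$\theta<\pi$, no zero lies on the geodesic between the other two, so $K$ is a
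triangle by Lemma~\ref{lem:core}. Its angle at $t$ is $\theta$, and by
\eqref{eq:longest} this angle faces a longest side.
\end{proof}

\subsection{The shape coordinate}\label{sub:shape}

Propositions~\ref{prop:list} and~\ref{prop:theta} give all degenerations in
terms of $\theta$. To locate the walls in $T$, put
\[
\tau(t)=\frac{\rho(t,1)}{\rho(t,0)}\,e^{i\theta}.
\]
When $\theta<\pi$, the core with vertices $(t,0,1)$ is similar to the plane
triangle with vertices $(0,1,\tau)$. Let
\[
U=\bigl\{re^{i\theta}\;:\;r>0,\quad 0<\theta\le\tfrac{4\pi}3,\quad
|re^{i\theta}-1|\ge\max(1,r)\bigr\}.
\]
This region is bounded by the ray $\theta=4\pi/3$, the short arc of the circle
$|\tau-1|=1$ from $0$ to $e^{i\pi/3}$, and the vertical half-line above
$e^{i\pi/3}$; see Figure~\ref{fig:U}. Both $\overline T=T\cup\{0,1\}$ and
$\overline U=U\cup\{0,\infty\}$ are closed Jordan domains in the Riemann sphere.

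\begin{proposition}\label{prop:shape}
The map $\tau$ extends to a homeomorphism $\overline T\to\overline U$ which is
conformal in the interior and sends $0,1,e^{i\pi/3}$ to $\infty,0,e^{i\pi/3}$.
\end{proposition}

\begin{proof}
We first write $\tau$ as a ratio of periods. On $H$ take the continuous branch
$y=z^{1/3}(1-z)^{1/3}(t-z)^{1/3}$ of $P^{1/3}$, with all arguments in
$(-\pi,\pi]$. The function $w(z)=\int_t^zy\,dz$ maps $\sigma_j$ isometrically
onto the segment $[0,w(j)]$.

Suppose that $t$ is not real. The arcs $\sigma_0,\sigma_1\subset H$ meet only at
$t$, so they leave $t$ in the same order as the sides $[t,0]$ and $[t,1]$. One
therefore turns counterclockwise from $\sigma_0$ to $\sigma_1$ inside $H$. The
angle of this turn in the $z$-plane is less than $\pi$. Its flat angle is thus
less than $4\pi/3$, and so equals $\theta$. Hence $\tau=w(1)/w(0)$. Substituting
$z=st$ in $w(0)$ and $z=1-s(1-t)$ in $w(1)$, we get
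\begin{equation}\label{eq:tau}
\tau(t)=e^{4\pi i/3}\,\frac{(1-t)^{5/3}\,I(1-t)}{t^{5/3}\,I(t)},
\qquad I(t)=\int_0^1\bigl(s(1-s)(1-st)\bigr)^{1/3}ds .
\end{equation}
This also holds for real $t$, where both sides have modulus $|w(1)/w(0)|$ and
argument $4\pi/3$. On the closed unit disc, $I$ is continuous and has positive
real part, and it is holomorphic inside. So $\tau$ is continuous on
$\overline T$ and holomorphic in the interior, $\tau(0)=\infty$, and $\tau$
vanishes only at $t=1$.

Next, $\tau(T)\subset U$. For $\theta<\pi$ this is \eqref{eq:longest}, and for
$\theta\ge\pi$ it holds because $\operatorname{Re}\tau<0$. Moreover $\tau$ maps
boundary to boundary. Indeed, if $t$ is real then $\theta=4\pi/3$. If $|t|=1$ or
$|1-t|=1$, then \eqref{eq:longest} is an equality by
Lemma~\ref{lem:compare}(b). In that case $\sigma_0\cup\sigma_1$ is not a
geodesic, so $K$ is a triangle and $|\tau-1|=\max(1,|\tau|)$. At $t=e^{i\pi/3}$
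the same lemma shows that $K$ is equilateral, so $\tau=e^{i\pi/3}$. By the open
mapping theorem, $\tau$ maps interior to interior.

Finally, Riemann maps identify $\overline T$ and $\overline U$ homeomorphically
with the closed unit disc, by Carath\'eodory's theorem
\cite[Theorem~2.6]{Pom}. A nonconstant continuous self-map of the closed disc
which is holomorphic inside and maps the circle to itself is a finite Blaschke
product. Its degree is the number of preimages of any point of the circle
\cite[Chapter~3]{GMR}. The boundary point $0$ of $\overline U$ has exactly one
preimage, so the degree is one.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\draw[very thick] (240:1.4) -- (0,0) arc (180:120:1) -- (0.5,2.3);
\draw (0,0) -- (180:2);
\draw (0,0) -- (120:2.6);
\draw (60:1) -- ++(120:1.6);
\draw (60:1) arc (90:210:0.57735);
\fill (0,0) circle (0.025) node[below right] {$0$};
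\fill (1,0) circle (0.025) node[below] {$1$};
\fill (60:1) circle (0.025) node[right] {$e^{i\pi/3}$};
\node at (240:1.58) {$\Delta_4$};
\node at (180:2.2) {$\Delta_3$};
\node at (120:2.78) {$\Delta_2$};
\node at (-0.36,2.42) {$\Delta_1^-$};
\node at (-0.06,0.84) {$\Delta_1^+$};
\node at (210:1.2) {$\Ch_D$};
\node at (150:1.4) {$\Ch_C$};
\node at (-0.4,1.55) {$\Ch_B$};
\node at (0.22,1.9) {$\Ch_A$};
\node (A) at (0.7,0.35) {$\Ch_A$};
\draw[->,thin] (A) -- (0.07,0.54);
\end{tikzpicture}
\caption{The region $U$, to the left of the thick curve, with the walls and
chambers in the coordinate $\tau$.}
\label{fig:U}
\end{figure}

\subsection{Walls, saddle connections and tripods}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
We read off the walls in $U$. The two angles between a pair of saddle
connections sum to $8\pi/3$, so only the smaller one matters in the definition
of $\Delta_k$. When $K$ is a triangle, its two angles other than $\theta$ are
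acute. Hence, for $k=2,3,4$, the wall $\Delta_k$ is the ray $\theta=k\pi/3$.

On $\Delta_1$ the core is a triangle, similar to $(0,1,\tau)$. Its largest angle
$\theta$ equals $\pi/3$ only at $\tau=e^{i\pi/3}$. Its angle at the vertex $1$
equals $\pi/3$ when $\tau=1+s\omega$ with $s>0$, and this point is in $U$
exactly when $s\ge1$. The inversion $\tau\mapsto1/\bar\tau$ preserves $U$ and
exchanges the angles at $1$ and $\tau$. So $\Delta_1$ consists of a half-line
from $e^{i\pi/3}$ to $\infty$ and of its inverse, a circular arc from
$e^{i\pi/3}$ to $0$. Both lie in the sector $\theta<2\pi/3$. By
Lemma~\ref{lem:compare}(b), $|\tau|>1$ if and only if
$\operatorname{Re}t<\frac12$, so the half-line is $\Delta_1^-$ and the arc is
$\Delta_1^+$.

Proposition~\ref{prop:shape} carries this picture back to $T$ and proves (a).
(The chamber $\Ch_A$ has two pieces in $T$, one along each circular side. They
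are joined when these sides are identified, as in \cite[\S6.1]{KT}.) By
Propositions~\ref{prop:list} and~\ref{prop:theta}, the complete list of
degenerations is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
Position of $t$ & Angle & Saddle connections & Tripods\\ \hline\hline
$\Delta_4\cup\Ch_D\cup\Delta_3$ & $\pi\le\theta\le\frac{4\pi}3$
 & $\sigma_0$, $\sigma_1$ & none\\ \hline
$\Ch_C\cup\Delta_2$ & $\frac{2\pi}3\le\theta<\pi$
 & $\sigma_0$, $\sigma_1$, one from $0$ to $1$ & none\\ \hline
$\Ch_B\cup\Delta_1\cup\Ch_A$ & $\theta<\frac{2\pi}3$
 & $\sigma_0$, $\sigma_1$, one from $0$ to $1$ & one\\ \hline
\end{tabular}
\end{center}
This proves (b), (c) and (d). By Proposition~\ref{prop:list}, each degeneration
appears at exactly one phase, and the tripod never shares its phase with a
saddle connection. Any two saddle connections have a common end. They are real
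at the same phase if and only if their angle there is a multiple of $\pi/3$, and
this is the condition defining the walls. This proves (e).
\end{proof}

\begin{remark}
The proofs of Lemma~\ref{lem:escape} and Lemma~\ref{lem:compare}(a) do not use
the degree. For example, suppose that the zeros of $P$ lie on a line, with $d$
arbitrary. Then $H$ is a geodesic, so $K=H$, and Corollary~\ref{cor:escape}
holds with the same proof. The only degenerations are therefore the $d-1$
segments between consecutive zeros. This is the chamber studied in \cite{Wu}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bet} D.~Betsakos, \emph{Polarization, conformal invariants, and
Brownian motion}, Ann. Acad. Sci. Fenn. Math. \textbf{23} (1998), 59--82.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive
Curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Cox} H.~S.~M.~Coxeter, \emph{Introduction to Geometry}, 2nd ed., Wiley,
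1969.

\bibitem{Fej} L.~Fej\'er, \emph{\"Uber die Lage der Nullstellen von Polynomen,
die aus Minimumforderungen gewisser Art entspringen}, Math. Ann. \textbf{85}
(1922), 41--48.

\bibitem{GMN} D.~Gaiotto, G.~W.~Moore and A.~Neitzke, \emph{Spectral networks},
Ann. Henri Poincar\'e \textbf{14} (2013), 1643--1731, arXiv:1204.4824.

\bibitem{GMR} S.~R.~Garcia, J.~Mashreghi and W.~T.~Ross, \emph{Finite Blaschke
Products and Their Connections}, Springer, 2018.

\bibitem{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and
stability structures}, Publ. Math. IH\'ES \textbf{126} (2017), 247--318,
arXiv:1409.8611.

\bibitem{KT} O.~Kidwai and G.~Tahar, \emph{Spectral networks for polynomial
cubic differentials}, arXiv:2507.07971.

\bibitem{KT2} O.~Kidwai and G.~Tahar, \emph{Spectral networks, finite webs, and
the $T_3$ cubic differential}, arXiv:2610.23752.

\bibitem{MPY} K.~Maruyoshi, C.~Y.~Park and W.~Yan, \emph{BPS spectrum of
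Argyres--Douglas theory via spectral network}, arXiv:1309.3050.

\bibitem{Nei} A.~Neitzke, \emph{Integral iterations for harmonic maps},
arXiv:1704.01522.

\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Grundlehren Math. Wiss. 299, Springer, 1992.

\bibitem{Sha} B.~Shapiro, \emph{A note on Evgrafov--Fedoryuk's theory and
quadratic differentials}, arXiv:1010.6298.

\bibitem{Tah} G.~Tahar, \emph{Counting saddle connections in flat surfaces with
poles of higher order}, Geom. Dedicata \textbf{196} (2018), 145--186,
arXiv:1606.03705.

\bibitem{Wu} D.~Wu, \emph{Riemann--Hilbert problems from rank 3 WKB spectral
networks}, arXiv:2311.03922.

\end{thebibliography}

\end{document}
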